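\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\lam}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}

\begin{document}

\begin{center}
{\bf\Large Dynamic Bifurcation without Equilibria or\\[1ex] Periodic Orbits for Polynomial Evolution Equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} We determine the crossing numbers $m$ for which the invariant set bifurcating from an isolated equilibrium of $u_t+Au=f_\lam(u)$ must contain an equilibrium or a periodic orbit. They are the odd numbers and $m=2$, even if only polynomial equations are admitted. For every even $m\ge4$ we construct a polynomial attractor bifurcation that has no nontrivial equilibrium and no periodic orbit at any parameter value. For $m\ge 6$ it has the form $\dot x=\lam x+f(x)$ with $f$ homogeneous, and such $f$ fill a set of positive Lebesgue measure. For large $m$ they can be taken cubic. In particular, Seifert's problem has a negative answer for polynomial vector fields on every sphere of odd dimension at least five. A cubic reaction--diffusion system illustrates the results.

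\section{Introduction}

Consider the evolution equation
\begin{equation}\label{e1.1}
u_t+Au=f_\lam(u),\qquad f_\lam(0)=0,
\end{equation}
where $A$ is sectorial with compact resolvent. Suppose that exactly $m\ge1$ eigenvalues of the linearization at $0$ cross the imaginary axis at $\lam=\lam_0$, all in the same direction, and that $\{0\}$ is an isolated invariant set at $\lam_0$. Li and Wang \cite{LW1} proved that a nonempty compact invariant set $K_\lam\not\ni0$ then bifurcates, whatever the crossing number $m$. When $0$ is an attractor at $\lam_0$, this is the attractor bifurcation of Ma and Wang \cite{MW}.

What does $K_\lam$ contain? Li and Wang take up this question in \cite{LW2}. They compute the equilibrium index of $K_\lam$ and obtain equilibria whenever it is nonzero. The index vanishes for every attractor bifurcation with even $m$. For $m=2$ there is a substitute, since $K_\lam$ contains a closed orbit if it contains no equilibrium. For larger even $m$ one has to appeal to further structure. Gradient systems have equilibria, though these need not lie on a branch as in Rabinowitz's theorem \cite{Rab}; see \cite{Bo,To}. Symmetry gives equilibria when some fixed point space has odd dimension; see \cite{Gh,LM,LS}. If the critical eigenvalues are nonzero, periodic orbits are supplied by Alexander and Yorke \cite{AY}. At a multiple zero eigenvalue without such structure, one would like to know whether $K_\lam$ contains at least an equilibrium or a periodic orbit.

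This is a form of Seifert's problem \cite{Se}. Wilson \cite{Wi} found smooth vector fields $V$ without zeros or closed orbits on $S^5,S^7,\dots$. Schweitzer \cite{Sc} and K.~Kuperberg \cite{K} did so on $S^3$, in the classes $C^1$ and $C^\infty$ respectively, and real analytic examples are given in \cite{KK}. A smooth $V$ of this kind yields at once the family
\begin{equation}\label{e1.2}
\dot x=\lam x-|x|^2x+e^{-1/|x|^2}\,V(x/|x|),
\end{equation}
which has no nontrivial equilibria and no periodic orbits. But the decisive term in \eqref{e1.2} is flat at the origin. Analyticity of $V$ does not help, because $|x|^dV(x/|x|)$ is analytic at $0$ only if it is a polynomial. Nor can one simply approximate $V$, since these constructions use plugs whose two ends match exactly. They therefore leave the question open for the polynomial and analytic nonlinearities that occur in applications. We answer it in four steps.

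First, we replace plugs by a robust construction. In dimension at least four, a critical circle of a Morse--Bott function can be exchanged for at most three normally hyperbolic $2$-tori, without creating any other recurrence. Every nearby flow has all its equilibria and periodic orbits on the continuations of these tori. Aperiodicity thus becomes a condition on finitely many rotation numbers.

Secondly, we show that these numbers can be made irrational simultaneously, for a set of parameters of positive measure. It follows that every compact connected nonsingular real algebraic manifold of dimension at least four and Euler number zero carries a polynomial vector field without zeros or closed orbits (Theorem \ref{t4.4}). We know of no earlier polynomial example on a sphere.

Thirdly, we turn to bifurcation. For every even $m\ge6$ and every large odd $d$, there is a set of positive measure of homogeneous polynomial maps $f$ of degree $d$ for which
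\begin{equation}\label{e1.3}
\dot x=\lam x+f(x),\qquad x\in\R^m,
\end{equation}
undergoes an attractor bifurcation, yet has no nontrivial equilibrium and no periodic orbit for any $\lam\in\R$ (Theorem \ref{t5.2}). For $m=4$ we use the radial direction to gain the missing dimension, and obtain a polynomial family with the same property (Theorem \ref{t5.3}). Consequently
\[
\mbox{\em an equilibrium or a periodic orbit is forced}\iff m\mbox{\em\ is odd or }m=2,
\]
in the polynomial class as well as in the smooth one (Theorem \ref{t5.5}).

Finally, we lower the degree to three when $m$ is large (Theorem \ref{t6.1}). Hence the phenomenon has positive probability among the lowest order terms of odd nonlinearities.

Two limitations should be stated. The degree $d$ and the threshold for $m$ are not computed. For $m=4$ the eigenvalues of our family cross with zero speed; a homogeneous example \eqref{e1.3} would give a polynomial counterexample to the Seifert conjecture on $S^3$, which we do not obtain.

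Several ideas are borrowed. Trapping orbits in order to destroy a closed orbit goes back to Fuller \cite{Fu}, and the use of irrational tori to Wilson \cite{Wi}. Stopping a periodic orbit by an invariant set placed in its path is the mechanism of the blue sky catastrophe \cite{TS}. Round handles are due to Asimov \cite{As}. The measure argument is Herman's \cite{H1}, applied to several tori at once.

Section 2 collects the known results that we use. Section 3 contains the construction of the tori and Section 4 the selection of rotation numbers. The bifurcation theorems are proved in Section 5. Section 6 treats cubic nonlinearities and ends with a reaction--diffusion system.

\section{Preliminaries}

Throughout, $W$ is a compact smooth manifold, possibly disconnected and possibly with boundary. A $C^1$ vector field on $W$ is {\em inward} if it points strictly into $W$ along $\partial W$; this is no condition when $\partial W=\emptyset$. A field is {\em aperiodic} if it has neither equilibria nor periodic orbits.

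\subsection{Morse decompositions and chain recurrence}

A {\em Morse decomposition} of a compact invariant set $S$ is a list $M_1,\dots,M_k$ of disjoint compact invariant subsets such that every orbit in $S\setminus\bigcup M_j$ has its $\alpha$-limit set in some $M_j$ and its $\omega$-limit set in some $M_i$ with $i<j$. We write $\cR(S)$ for the chain recurrent set of the flow restricted to $S$. For an inward field $X$ we put $\cR(X)=\cR(S)$, where $S$ is the union of all full orbits in $W$. The following facts are standard; see \cite{Co}.

\begin{lemma}\label{l2.1}
\begin{enumerate}
\item[$(1)$] $\cR(S)$ is compact and invariant, and contains all equilibria and periodic orbits in $S$. If a compact invariant set $S'\subset S$ contains $\cR(S)$, then $\cR(S')=\cR(S)$.
\item[$(2)$] If $M_1,\dots,M_k$ is a Morse decomposition of $S$, then $\cR(S)=\bigcup\cR(M_j)$.
\item[$(3)$] If $U$ is a neighborhood of $\cR(X)$, then $\cR(Y)\subset U$ for every $Y$ sufficiently $C^1$-close to $X$.
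\end{enumerate}
\end{lemma}

\subsection{Invariant manifolds}

The following is the persistence theorem of \cite{Fe,HPS}. We state it for manifolds carrying an isometric flow, for which normal hyperbolicity holds to every order.

\begin{theorem}\label{t2.2}
Let $N\subset\operatorname{int}W$ be a closed normally hyperbolic invariant submanifold of a smooth field $X$, on which the flow is isometric, and let $1\le r<\infty$. There is a tubular neighborhood $\pi:U\to N$ such that, for every $Y$ sufficiently $C^r$-close to $X$, the maximal invariant set of $Y$ in $U$ is the image of a $C^r$ section of $\pi$. The section depends continuously on $Y$. If $Y$ depends on finitely many parameters and is jointly $C^r$, then so is the section.
\end{theorem}

Projecting $Y$ from this invariant manifold by $\pi$ gives a $C^r$ field on $N$. We call it the {\em reduced field} of $Y$.

\subsection{Rotation numbers}

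Let $P$ be an increasing homeomorphism of $\R$ with $P(x+1)=P(x)+1$. Its rotation number $\rho(P)$ is invariant under conjugacy and continuous in $P$, and
\begin{equation}\label{e2.1}
|\rho(P)-a|\le\sup_x|P(x)-x-a|\qquad(a\in\R).
\end{equation}
The induced circle map has a periodic point if and only if $\rho(P)$ is rational. If $P$ is a $C^2$ diffeomorphism and $\rho(P)$ is irrational, all orbits on the circle are dense, by Denjoy's theorem.

\begin{theorem}[Herman \cite{H2}]\label{t2.3}
There is a set $\mathcal D\subset\R\setminus\mathbb Q$ of full measure such that every $C^3$ circle diffeomorphism with rotation number in $\mathcal D$ is $C^1$-conjugate to a rotation.
\end{theorem}

\section{Toral Vector Fields}

\begin{definition}
A {\em linear torus} of a smooth field is a normally hyperbolic invariant $2$-torus with angular coordinates in which the field is constant and nonzero. A smooth inward field $X$ on $W$ is {\em toral} if $\cR(X)$ is a finite disjoint union of linear tori.
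\end{definition}

\subsection{Removal of a circle}

We begin with an attracting circle. The idea is to send every orbit around the circle into the basin of a torus that lies in one transversal slice.

\begin{lemma}\label{l3.2}
Let $s\ge3$. There is a smooth field on $S^1\times\R^s$, equal to $(\dot\theta,\dot y)=(0,-y)$ outside a compact set, whose bounded full orbits form a compact set with a Morse decomposition into two linear tori.
\end{lemma}

\begin{proof}
{\em Step 1.} The field $(0,-y)$ is unchanged by reparametrizing the circle, so we may take $S^1=\R/L\Z$ with $L>4$ as large as we wish.

Choose an embedded torus $T\subset\R^3\subset\R^s$ that passes through $0$ and lies in $\{|y|<1/2\}$. Its normal bundle is trivial. Hence there are tubular coordinates $(\phi,\nu)\in\mathbb T^2\times\R^{s-2}$ such that the tubes $U_\rho=\{|\nu|\le\rho\}$, $\rho\le2$, lie in $\{|y|<1/2\}$. Fix a nonzero $\omega\in\R^2$ and the following smooth objects:
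\begin{itemize}
\item a field $Y$ on $\R^s$, given by $(\dot\phi,\dot\nu)=(\omega,-\nu)$ on $U_2$ and by $-y$ for $|y|\ge1/2$;
\item a function $\chi:\R^s\to[0,1]$, equal to $1$ on $U_1$ and to $0$ outside $U_2$;
\item a function $\beta:S^1\to[0,2]$, supported in $(-1,1)$, with $\beta=1$ exactly at $\pm1/2$ and $\beta'(-1/2)>0>\beta'(1/2)$;
\item a function $\sigma:S^1\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.
\end{itemize}
For $|y|\le1$ and a small $\ve>0$, define
\begin{equation}\label{e3.1}
\dot\theta=1-\beta(\theta)\chi(y),\qquad
\dot y=\ve\sigma(\theta)Y(y)-(1-\sigma(\theta))\,y .
\end{equation}
Across $1\le|y|\le2$, interpolate convexly between this formula and $(0,-y)$. For $|y|\ge1/2$ we then have $\dot y=-cy$ with $c\ge\ve$. So the bounded full orbits lie in $\{|y|<1/2\}$ and form a compact set.

\smallskip
{\em Step 2.} Consider the slab $\Sigma=\{|\theta|\le1\}$. In $\Sigma$ we have $\dot y=\ve Y(y)$, so orbits do not leave $U_1$ or $U_2$ while they stay in $\Sigma$. For $y\in U_1$ the equations in $\Sigma$ are
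\begin{equation}\label{e3.2}
\dot\theta=1-\beta(\theta),\qquad\dot\phi=\ve\omega,\qquad\dot\nu=-\ve\nu.
\end{equation}
Thus $T_\pm=\{\pm1/2\}\times T$ are linear tori. The torus $T_-$ is attracting, and $T_+$ is repelling in the $\theta$-direction.

Outside the interior of $\Sigma$ we have $\dot\theta=1$. An orbit therefore leaves $\Sigma$ only at $\theta=1$, and it then returns at $\theta=-1$. Call this a {\em transit}. During a transit, $\dot y=-y$ for a time $L-4$. In the last unit of time $|y|$ grows by at most $\ve C$, where $C=\max_{|y|\le1}|Y|$. Hence the orbit returns with $|y|\le e^{4-L}+\ve C$. Since $0\in T$, we can fix $L$ and $\ve$ so that it returns with $y\in U_1$. By \eqref{e3.2} it then stays in $\Sigma$ forever and tends to $T_-$.

\smallskip
{\em Step 3.} A bounded full orbit makes at most one transit, so it lies in $\Sigma$ for all $t\le t_0$, for some $t_0$. If $y\notin U_2$ at one of these times, then $y\notin U_2$ and $\dot\theta=1$ at all earlier times, which is impossible. So $y\in U_2$ for all $t\le t_0$, and $\dot\nu=-\ve\nu$ forces $\nu=0$.

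The first equation in \eqref{e3.2} now shows that the orbit either lies in $T_-\cup T_+$ or tends to $T_+$ as $t\to-\infty$. In the latter case it tends to $T_-$ as $t\to+\infty$, directly if $\theta<1/2$ and after a transit if $\theta>1/2$. Thus $T_-,T_+$ is a Morse decomposition.
\end{proof}

\begin{lemma}\label{l3.3}
Let $s,u\ge0$ and $s+u\ge3$. There is a smooth field on $S^1\times\R^s\times\R^u$, equal to $(\dot\theta,\dot y,\dot w)=(0,-y,w)$ outside a compact set, whose bounded full orbits form a compact set $S$ such that $\cR(S)$ is a union of at most three linear tori.
\end{lemma}

\begin{proof}
Reversing time exchanges $s$ and $u$. So it suffices to treat the case $s\ge3$ and the case $u=2$, $s\ge1$. In both, $\psi$ denotes a compactly supported cut-off function with values in $[0,1]$ that equals $1$ near the origin.

Let $s\ge3$ and let $X'$ be the field of Lemma \ref{l3.2}. Put
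\[
(\dot\theta,\dot y)=\psi(w)X'+(1-\psi(w))(0,-y),\qquad\dot w=w.
\]
The bounded full orbits lie in $\{w=0\}$, and Lemmas \ref{l3.2} and \ref{l2.1} apply.

Now let $u=2$ and $s\ge1$. Choose a smooth function $a$ on $[0,\infty)$ that equals $-1$ near $0$ and $1$ on $[2,\infty)$, and whose only zero is a simple zero at $1$. Choose a smooth $b$ supported in $(1/2,2)$ that equals $1$ near $1$. Put
\[
\dot\theta=\psi(y)\,b(|w|),\qquad\dot y=-y,\qquad
\dot w=\big(\psi(y)\,a(|w|)+1-\psi(y)\big)w .
\]
Then $T_0=\{y=0,\ |w|=1\}$ is a linear torus. In a small tube $B=\{|y|^2+|w|^2\le\rho^2\}$ the field is $(0,-y,-w)$. Since $s+2\ge3$, we may replace it in the interior of $B$ by a scaled copy of the field of Lemma \ref{l3.2}.

The tube $B$ is positively invariant. A bounded full orbit not contained in $B$ is therefore outside $B$ for all sufficiently negative times, and $y=0$ at those times. By the equation for $|w|$, it either lies in $T_0$, or comes from $T_0$ and enters $B$. So the maximal invariant set in $B$ and $T_0$ form a Morse decomposition of $S$. Lemma \ref{l2.1}(2) finishes the proof.
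\end{proof}

\subsection{Existence of toral fields}

A smooth function $h:W\to\R$ is called {\em round} if it has the following two properties.
\begin{itemize}
\item Along $\partial W$ it has negative derivative in the direction of some inward field.
\item Its critical set consists of finitely many interior circles, near each of which there are coordinates $(\theta,y,w)\in S^1\times\R^s\times\R^u$ with $h=c+|y|^2-|w|^2$.
\end{itemize}

\begin{theorem}\label{t3.4}
If $\dim W\ge4$ and $W$ has a round function, then $W$ carries a toral field.
\end{theorem}

\begin{proof}
Let $c_j$ be the values of $h$ on the critical circles, and take disjoint charts $C_j=\{|y|,|w|\le2\de\}$ about them. A partition of unity gives a smooth inward field that equals $(0,-y,w)$ on each $C_j$, and along which $h$ has negative derivative off the circles. In the interior of $U_j=\{|y|,|w|\le\de\}$, replace it by a scaled copy of the field of Lemma \ref{l3.3}. Call the result $X$.

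An orbit can leave $U_j$ only through $|w|=\de$. It then stays in $C_j\setminus U_j$ until $|w|=2\de$, and at that moment $h\le c_j-3\de^2$. Since $h\ge c_i-\de^2$ on $U_i$, the next set $U_i$ that it meets satisfies $c_i<c_j$. Moreover $h$ decreases at a uniform rate outside $\bigcup U_j$, so no half-orbit stays there.

It follows that the maximal invariant sets $S_j$ of the $U_j$, ordered by $c_j$, form a Morse decomposition. Each $S_j$ is the set $S$ of Lemma \ref{l3.3}. The conclusion follows from Lemma \ref{l2.1}(2).
\end{proof}

For even $m$, write $\R^m=\C^{m/2}$ and consider on the unit sphere
\begin{equation}\label{e3.3}
h_0(z)=\sum_j j\,|z_j|^2 .
\end{equation}
This function descends to $\RP^{m-1}$, and its critical set consists of the coordinate circles. Near the $j$th circle use the coordinates $\theta=\arg z_j\pmod\pi$ and $\zeta_i=z_i\bar z_j/|z_j|$, $i\ne j$. Then $h_0=j+\sum_{i\ne j}(i-j)|\zeta_i|^2$, so $h_0$ is round. Hence {\em $\RP^{m-1}$ carries a toral field for every even $m\ge6$.}

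\section{Selection of Aperiodic Vector Fields}

\subsection{Simultaneous choice of rotation numbers}

\begin{theorem}\label{t4.1}
Let $X$ be toral, with tori $T_1,\dots,T_k$, and let $Q=[-1,1]^k$. There are $\eta>0$ and smooth fields $Z_1,\dots,Z_k$, vanishing near $\partial W$, such that the family $X_t=X+\sum t_jZ_j$, $t\in Q$, has the following properties.
\begin{enumerate}
\item[$(1)$] If $\|Y-X_t\|_{C^3}<\eta$ for some $t\in Q$, then $Y$ is inward and $\cR(Y)$ lies in $k$ disjoint invariant $2$-tori. If $Y$ is also aperiodic, then $\cR(Y)$ is their union, and each orbit on them is dense in its torus.
\item[$(2)$] If $Y_t$ is a jointly $C^3$ family with $\|Y_t-X_t\|_{C^3}<\eta$ for all $t\in Q$, then $Y_t$ is aperiodic for a set of $t$ of positive measure.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em Step 1.} On $T_j$ choose coordinates $(\phi_1,\phi_2)\in\R^2/\Z^2$ in which $X=a_j\partial_1+b_j\partial_2$ with $a_j>0$. Let $Z_j$ be a fixed extension of $a_j\partial_2$, supported near $T_j$, multiplied by a small number $\de>0$.

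For small $\de$ and $\eta$, Lemma \ref{l2.1}(3) and Theorem \ref{t2.2} apply to every $Y$ as in (1). Thus $\cR(Y)$ lies in the continuations of the $T_j$. The continuation of $T_j$ for $X_t$ is $T_j$ itself, and the reduced field there is $a_j\partial_1+(b_j+\de a_jt_j)\partial_2$.

Keep $\de$ fixed and decrease $\eta$. The reduced field of $Y$ on $T_j$ is then uniformly close to this constant field. In particular $\dot\phi_1>0$, so there are no equilibria, and following orbits from $\phi_1=0$ to $\phi_1=1$ defines a lifted $C^3$ circle diffeomorphism $P_j$. We may assume that
\begin{equation}\label{e4.1}
|P_j(x)-x-b_j/a_j-\de t_j|\le\de/2\qquad(x\in\R).
\end{equation}
So $Y$ is aperiodic exactly when all the numbers $\rho(P_j)$ are irrational. Together with Denjoy's theorem this proves (1).

\smallskip
{\em Step 2.} Let $P_{j,t}$ be the maps belonging to $Y_t$. They are jointly $C^1$ by Theorem \ref{t2.2}. Define a continuous map $R:Q\to\R^k$ by
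\[
R_j(t)=\de^{-1}\big(\rho(P_{j,t})-b_j/a_j\big).
\]
By \eqref{e2.1} and \eqref{e4.1}, $|R_j(t)-t_j|\le1/2$. For $v\in\frac12Q$, the map $t\mapsto v+t-R(t)$ therefore sends $Q$ into itself and has a fixed point. Hence $R(Q)\supset\frac12Q$.

Let $E$ be the set of $t$ with $\rho(P_{j,t})\in\mathcal D$ for all $j$, where $\mathcal D$ is as in Theorem \ref{t2.3}. Then $Y_t$ is aperiodic for $t\in E$, and $R(E)$ contains almost every point of $\frac12Q$.

\smallskip
{\em Step 3.} Fix $t\in E$ and $j$. There is a $C^1$ diffeomorphism $H$ such that $HP_{j,t}H^{-1}$ is a translation. Applying \eqref{e2.1} to $HP_{j,t'}H^{-1}$ gives
\[
|\rho(P_{j,t'})-\rho(P_{j,t})|\le\|H'\|_\infty\|P_{j,t'}-P_{j,t}\|_\infty\le C(t)\,|t'-t|\qquad(t'\in Q).
\]
Thus $E$ is a countable union of sets on each of which $R$ is Lipschitz. If $E$ were a null set, so would be $R(E)$, contrary to Step 2. The set of all $t$ with $Y_t$ aperiodic is Borel by Step 1 and contains $E$, so it has positive measure.
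\end{proof}

\begin{remark}\label{r4.2}
The conditions imposed on $\de$ and $\eta$ concern one component of $W$ at a time. For a disjoint union we may therefore keep the fields $Z_j$ of each component and use the least of their numbers $\eta$.
\end{remark}

\begin{lemma}\label{l4.3}
Let the elements of a finite-dimensional normed space $\mathcal P$ determine smooth fields on $W$, depending linearly on the element. Let $f_t\in\mathcal P$ be continuous in $t\in Q$, let $\rho>0$, and suppose that all elements of $\mathcal O=\{f_t+g:t\in Q,\ |g|<\rho\}$ give inward fields. Suppose that for each $|g|<\rho$ the field of $f_t+g$ is aperiodic for a set of $t$ of positive measure. Then the set $\mathcal G$ of elements of $\mathcal O$ with aperiodic field has positive measure.
\end{lemma}

\begin{proof}
A field fails to be aperiodic if and only if, for some $n$, its time-$\tau$ map has a fixed point for some $\tau\in[1,n]$. For each $n$ this is a closed condition, so $\mathcal G$ is Borel. By Fubini's theorem,
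\[
0<\int_{|g|<\rho}\big|\{t:f_t+g\in\mathcal G\}\big|\,dg
=\int_Q\big|\{|g|<\rho:f_t+g\in\mathcal G\}\big|\,dt\le|Q|\,|\mathcal G|.\qedhere
\]
\end{proof}

\subsection{A polynomial version of Wilson's theorem}

\begin{theorem}\label{t4.4}
Let $W$ be connected with $\dim W\ge4$. Assume that $W$ is either a compact nonsingular real algebraic subset of $\R^n$, or a compact domain in $\R^n$ with smooth boundary. Then $W$ carries an inward aperiodic polynomial vector field if and only if $\chi(W)=0$. In that case such fields have positive measure among the polynomial fields on $W$ of degree at most $d$, for all large $d$.
\end{theorem}

\begin{proof}
Necessity is the Poincar\'e--Hopf theorem. If $\chi(W)=0$, there is an inward field without zeros. Asimov's theorem \cite{As} states that in dimension at least four such a manifold is built by successively attaching round handles $S^1\times D^u\times D^s$. As with ordinary handles, the decomposition is induced by a function of the form $c+|y|^2-|w|^2$ near the core of each handle. So $W$ has a round function, and Theorem \ref{t3.4} gives a toral field $X$.

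Polynomial fields are $C^3$-dense in the smooth ones. For a domain this is the Weierstrass theorem. For an algebraic set, the orthogonal projection $\Pi_x$ onto $T_xW$ is a regular function of $x$, so $q\Pi$ is polynomial for some polynomial $q>0$ on $W$. A tangent field $V$ is then approximated by $q\Pi P$, where $P$ is a polynomial map close to $V/q$.

Approximate $X$ and the $Z_j$ of Theorem \ref{t4.1} separately. This gives a polynomial family $f_t$, affine in $t$, within $\eta/2$ of $X_t$. Theorem \ref{t4.1}(2) applies to $f_t+g$ for all small $g$, and Lemma \ref{l4.3} completes the proof.
\end{proof}

For a domain, $\chi(W)$ is the equilibrium index of the attractor in $W$, by \cite[Proposition 3.7]{LW2}. So for attractors with a connected trapping region in dimension at least four, that index is the only topological obstruction to removing all equilibria and periodic orbits.

\section{Bifurcation without Equilibria or Periodic Orbits}

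\subsection{The case $m\ge6$}

Let $\cH_{m,d}$ be the space of homogeneous polynomial maps $\R^m\to\R^m$ of odd degree $d\ge3$. For $f\in\cH_{m,d}$ put
\[
f^\top(\xi)=f(\xi)-\langle f(\xi),\xi\rangle\,\xi,\qquad\xi\in S^{m-1}.
\]
This tangent field is odd and so descends to $\RP^{m-1}$. Call $f$ {\em dissipative} if $a(\xi):=-\langle f(\xi),\xi\rangle>0$ on $S^{m-1}$. The next lemma is Field's invariant sphere theorem \cite{Fi}; we include the short proof.

\begin{lemma}\label{l5.1}
Let $f$ be dissipative. For $\lam\le0$ all solutions of \eqref{e1.3} tend to $0$. For $\lam>0$ all nonzero solutions tend to an invariant topological sphere $K_\lam=\lam^{1/(d-1)}K_1$. Radial projection is a homeomorphism $K_\lam\to S^{m-1}$ that maps oriented orbits onto oriented orbits of $f^\top$.
\end{lemma}

\begin{proof}
Put $\xi=x/|x|$ and $\varrho=|x|^{d-1}$. Then $\dot\xi=\varrho f^\top(\xi)$ and $\dot\varrho=(d-1)\varrho\,(\lam-a(\xi)\varrho)$, which settles the case $\lam\le0$. For $\lam>0$ use the time $d\tau=\varrho\,dt$, in which
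\[
\xi'=f^\top(\xi),\qquad\varrho'=(d-1)(\lam-a(\xi)\varrho).
\]
The second equation is linear and uniformly contracting. Over each orbit $\xi(\tau)$ it has a unique bounded solution, which attracts all others. Its value at $\tau=0$ is
\[
\lam(d-1)\int_0^\infty\exp\Big(-(d-1)\int_{-s}^0a(\xi(\tau))\,d\tau\Big)\,ds .
\]
This is a positive continuous function of $\xi(0)$, and its graph defines $K_\lam$.
\end{proof}

\begin{theorem}\label{t5.2}
Let $m\ge6$ be even. For every sufficiently large odd $d$ there is a set of positive Lebesgue measure of maps $f\in\cH_{m,d}$ for which the following hold.
\begin{enumerate}
\item[$(1)$] For every $\lam\in\R$, equation \eqref{e1.3} has no equilibrium other than $0$ and no periodic orbit.
\item[$(2)$] For $\lam\le0$ the origin is globally attracting. For $\lam>0$ all nonzero solutions tend to an invariant topological sphere $K_\lam$ of dimension $m-1$.
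\item[$(3)$] For $\lam>0$, the set $\cR(K_\lam)$ is a finite union of $2$-tori, and each orbit on them is dense in its torus.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a toral field on $\RP^{m-1}$, and let $X_t$ and $\eta$ be given by Theorem \ref{t4.1}. Lift $X$ and the $Z_j$ to odd maps $S^{m-1}\to\R^m$, and approximate these in $C^3$ by odd polynomial maps. Multiplying the homogeneous parts by powers of $|x|^2$, we may assume that the approximations lie in $\cH_{m,d}$, for any large odd $d$. We obtain a family $f_t\in\cH_{m,d}$, affine in $t$, with
\begin{equation}\label{e5.1}
\|f_t^\top-X_t\|_{C^3}<\eta/2\qquad(t\in Q).
\end{equation}
Subtracting a large multiple of $|x|^{d-1}x$ makes every $f_t$ dissipative and does not change $f_t^\top$.

For all small $g\in\cH_{m,d}$, the maps $f_t+g$ are dissipative and Theorem \ref{t4.1} applies to $(f_t+g)^\top$. By Lemma \ref{l4.3}, a set of positive measure of these maps give aperiodic fields on $\RP^{m-1}$, and hence on $S^{m-1}$. The preimage in $S^{m-1}$ of each torus in Theorem \ref{t4.1}(1) consists of one or two tori, again with irrational rotation numbers. All three assertions now follow from Lemma \ref{l5.1}.
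\end{proof}

\subsection{The case $m=4$}

The sphere $S^3$ is too small for Theorem \ref{t3.4}. But the bifurcating set need not be a sphere, and a spherical shell in $\R^4$ is large enough.

\begin{theorem}\label{t5.3}
There is a polynomial map $F:\R^4\times\R\to\R^4$, odd in $x$, with $F(x,\lam)=\lam^nx+O(|x|^3)$ for some odd $n$, such that $\dot x=F(x,\lam)$ has the following properties. For every $\lam\in\R$ it has no equilibrium other than $0$ and no periodic orbit. For $\lam\le0$ the origin is globally attracting. For $\lam>0$ all nonzero solutions tend to an attractor $K_\lam=\sqrt\lam\,K_1$ that does not contain $0$.
\end{theorem}

\begin{proof}
{\em Step 1.} Let $W=\{1/2\le|x|\le2\}/\{\pm1\}$. With $h_0$ as in \eqref{e3.3}, the function $h_0(x/|x|)+(|x|-1)^2$ is round on $W$. Theorems \ref{t3.4} and \ref{t4.1} give a family $X_t$ on $W$ and a number $\eta$.

Lift $X_t$ to the shell and extend it to a smooth odd field on $\{|x|\le3\}$, independent of $t$ outside the shell. We can arrange that it equals $x$ near $0$ and that
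\begin{equation}\label{e5.2}
\langle X_t,x\rangle\ge c|x|^2\quad(|x|\le1/2),\qquad
\langle X_t,x\rangle\le-c\quad(2\le|x|\le3)
\end{equation}
for some $c>0$. Approximate in $C^3$ by odd polynomial maps $P_t$, affine in $t$, and subtract the small error in the linear part. Then $P_t'(0)=I$, the field $P_t$ is within $\eta/2$ of $X_t$ on $W$, and $P_t$ satisfies \eqref{e5.2} with $c/2$ in place of $c$. Write
\[
P_t=\sum_{j=0}^{l}P_{t,j},\qquad P_{t,j}\mbox{ homogeneous of degree }2j+1,
\]
where we take $l$ odd, adding a zero term if necessary.

\smallskip
{\em Step 2.} Put $G_t(x,\lam)=\sum_j\lam^{l-j}P_{t,j}(x)$. Since $G_t(x,-1)=-x+O(|x|^3)$, there is $\kappa\in(0,1)$ such that
\begin{equation}\label{e5.3}
\langle G_t(x,-1),x\rangle<0\qquad(0<|x|^2\le2\kappa,\ t\in Q).
\end{equation}
For an integer $N\ge1$ define
\[
F_t(x,\lam)=\lam^{2N}G_t(x,\lam)-q(x,\lam)^{2N}|x|^{2l}x,\qquad
q(x,\lam)=\frac{|x|^2-2\lam}{2+\kappa}.
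\]
Its linear part is $\lam^{2N+l}x$. Also $F_t(rx,r^2\lam)=r^{4N+2l+1}F_t(x,\lam)$ for $r>0$, so it suffices to consider $\lam=0,-1,1$. The second term of $F_t$ never increases $|x|$.

For $\lam=0$ only that term is present, and $\langle F_t,x\rangle<0$ for $x\ne0$.

Let $\lam=-1$. For $0<|x|^2\le2\kappa$ we have $\langle F_t,x\rangle<0$ by \eqref{e5.3}. For $|x|^2\ge2\kappa$ we have $q\ge(2+2\kappa)/(2+\kappa)>1$ and $|G_t|\le C|x|^{2l+1}$, so the same inequality holds when $N$ is large.

Let $\lam=1$. For $|x|\le2$ we have $|q|\le2/(2+\kappa)<1$. Hence $F_t\to P_t$ in $C^3$ on this ball as $N\to\infty$, uniformly in $t$. For $2\le|x|\le3$ both terms of $F_t$ decrease $|x|$. For $|x|\ge3$ we have $q>2$, and the second term dominates when $N$ is large. Thus, for large $N$, the norm $|x|$ strictly increases for $0<|x|\le1/2$ and strictly decreases for $|x|\ge2$, while $F_t(\cdot,1)$ is within $\eta$ of $X_t$ on $W$.

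By Theorem \ref{t4.1}(2) we can choose $t$ so that $F_t(\cdot,1)$ is aperiodic on $W$. Then $F=F_t$ has the required properties, with $K_1$ the maximal invariant set in the shell.
\end{proof}

\begin{remark}
There is no toral field on $S^3$. Indeed, finitely many disjoint tori in $S^3$ always leave a complementary region bounded by only one of them. A normally hyperbolic torus in dimension three is an attractor or a repeller. So this region contains an $\alpha$- or $\omega$-limit set in its interior, and such a set is chain recurrent. Our method therefore cannot give Theorem \ref{t5.2} for $m=4$.
\end{remark}

\subsection{The crossing numbers that force equilibria or periodic orbits}

We now work under the standing hypotheses (H1)--(H4) of \cite{LW2}, with $\{0\}$ isolated at $\lam_0$. This is the situation described after \eqref{e1.1}. By \cite[Theorem 6.1]{LW2} there is an isolating neighborhood $N$ of $0$ such that, for $\lam\ne\lam_0$ near $\lam_0$, the set $N\setminus\{0\}$ contains a maximal compact invariant set $K_\lam$, possibly empty. This set lies in the $m$-dimensional center manifold. Together with $\{0\}$ it forms a Morse decomposition of the maximal invariant set in $N$.

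\begin{theorem}\label{t5.5}
For an integer $m\ge1$ the following are equivalent.
\begin{enumerate}
\item[$(1)$] For every equation \eqref{e1.1} as above with crossing number $m$, and every small $\ve>0$, the set $K_{\lam_0-\ve}\cup K_{\lam_0+\ve}$ contains an equilibrium or a periodic orbit.
\item[$(2)$] The same holds for all polynomial ordinary differential equations on $\R^m$ that undergo an attractor bifurcation with crossing number $m$.
\item[$(3)$] $m$ is odd or $m=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Theorems \ref{t5.2} and \ref{t5.3} show that (2) implies (3); to match the sign convention of \cite{LW2}, replace $\lam$ by $-\lam$.

The remaining implication is essentially contained in \cite{LW1,LW2}. If $m$ is odd, the index formula of \cite[Theorem 6.1]{LW2} shows that the equilibrium indices of $K_{\lam_0\pm\ve}$ differ by $2$. So one of these sets contains an equilibrium.

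Let $m=2$. If both sets were empty, $\{0\}$ would be the maximal invariant set in $N$ at $\lam_0\pm\ve$. Its Conley indices at these two values are spheres of different dimensions, contradicting continuation. So one of the sets is nonempty. It is a compact invariant set of a planar equation, and the Poincar\'e--Bendixson theorem applies.
\end{proof}

\section{The Cubic Case}

\subsection{Reduction of the degree}

We split $\R^m$ into many blocks of dimension $6$ or $8$. On the unit sphere of each block we produce a field of high degree from cubic terms, using coordinates of the other blocks as slaved variables that store monomials. Slaved modes are a familiar tool in realization problems; see \cite{Po}. Here the slaved coordinates belong to blocks that must be made aperiodic in their turn.

\begin{theorem}\label{t6.1}
There is $m_0$ such that, for every even $m\ge m_0$, a set of positive Lebesgue measure of cubic maps $f\in\cH_{m,3}$ satisfies assertions $(1)$--$(3)$ of Theorem \ref{t5.2}.
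\end{theorem}

\begin{proof}
{\em Step 1.} For $p=6$ and $p=8$, fix a family $X_t$ on $\RP^{p-1}$ as in Theorem \ref{t4.1}, and a family of homogeneous maps approximating it as in \eqref{e5.1}. We may use the same $\eta$ and the same degree $2\ell+3\ge5$ for both. Put
\[
m_0=8+\sum_{i=1}^\ell8^{2i+1}.
\]
Let $m\ge m_0$ be even. Split $\R^m=E_1\oplus\dots\oplus E_n$ into coordinate subspaces of dimension $6$ or $8$. Write $x_j$ for the component of $x$ in $E_j$, and $S_j$ for the unit sphere of $E_j$.

Give each $E_j$ its own copy $P_{j,t}$ of the approximating family, with its own parameters, and collect all parameters in one cube $Q$. Write
\[
P_{j,t}(\xi)=\widehat P_{j,t}\big(\xi^{\otimes(2\ell+3)}\big),
\]
where $\widehat P_{j,t}$ is linear and depends affinely on $t$.

Let $B$ be the operator equal to $jI$ on $E_j$. The restriction $D_j$ of $B-jI$ to $E_j^\perp$ is diagonal and invertible. For each $j$ choose mutually orthogonal coordinate subspaces $G_{j,1},\dots,G_{j,\ell}$ of $E_j^\perp$, and identify $G_{j,i}$ linearly with $E_j^{\otimes(2i+1)}$. This is possible by the choice of $m_0$. For $\xi\in E_j$ define a linear map $N_j(\xi)$ of $\R^m$ by
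\[
N_j(\xi)y=
\begin{cases}
-\xi\otimes\xi\otimes D_jy\ \in G_{j,i+1},&y\in G_{j,i},\ i<\ell,\\
-\widehat P_{j,t}(\xi\otimes\xi\otimes D_jy)\ \in E_j,&y\in G_{j,\ell},\\
0,&y\perp G_{j,1}\oplus\dots\oplus G_{j,\ell}.
\end{cases}
\]
It is quadratic in $\xi$ and vanishes on $E_j$. Define the cubic map
\begin{equation}\label{e6.1}
f_t(x)=|x|^2\big(Bx-(n+1)x\big)+\de\sum_jN_j(x_j)\,x+\ve\sum_jx_j^{\otimes3},
\end{equation}
where $x_j^{\otimes3}\in G_{j,1}$. We study $f_t+g$ for small $g\in\cH_{m,3}$. It is dissipative when $\de$, $\ve$ and $g$ are small.

\smallskip
{\em Step 2.} When $\de$, $\ve$ and $g$ vanish, the field on $S^{m-1}$ is the gradient of $\frac12\langle Bx,x\rangle$. Its chain recurrent set is $\bigcup S_j$. Each $S_j$ consists of equilibria and is normally hyperbolic, with normal linearization $D_j$.

Apply Lemma \ref{l2.1}(3) and Theorem \ref{t2.2} with $r=5$, and fix a small $\de>0$. Near $S_j$ use the coordinates
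\[
x=\sqrt{1-|y|^2}\,\xi+y,\qquad\xi\in S_j,\quad y\in E_j^\perp.
\]
For all $t\in Q$ and all small $\ve$ and $g$, the chain recurrent set of $(f_t+g)^\top$ lies in $n$ invariant graphs $y=\Gamma_j(\xi,t,\ve,g)$, which are jointly $C^5$. By uniqueness these graphs are symmetric under $x\mapsto-x$.

When $\ve=0$ and $g=0$, the sphere $S_j$ still consists of equilibria, because $N_j(\xi)\xi=0$ and $N_i(0)=0$. Hence $\Gamma_j(\xi,t,0,0)=0$.

\smallskip
{\em Step 3.} We compute the reduced field on $S_j$. For $y\in E_j^\perp$ let $N'(\xi)y$ and $N''(\xi)y$ be the components of $N_j(\xi)y$ in $E_j^\perp$ and $E_j$. Let $\Pi_\xi$ be the orthogonal projection of $E_j$ onto $T_\xi S_j$.

The terms with $i\ne j$ in the two sums of \eqref{e6.1} are $O(|y|^2)$, since $x_i$ is a component of $y$. So for $g=0$ the field $f_t^\top$ reads
\begin{align*}
\dot y&=\big(D_j+\de N'(\xi)\big)y+\ve\,\xi^{\otimes3}+O(|y|^2),\\
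\dot\xi&=\de\,\Pi_\xi N''(\xi)\,y+O(|y|^2).
\end{align*}
Put $\gamma=\partial_\ve\Gamma_j(\xi,t,0,0)$. In the invariance equation $\partial_\xi\Gamma_j\cdot\dot\xi=\dot y$ the left side is $O(\ve^2)$. Therefore
\[
\big(D_j+\de N'(\xi)\big)\gamma=-\xi^{\otimes3}.
\]
This system is triangular. Its solution has components $\gamma_i\in G_{j,i}$ only, and
\[
D_j\gamma_1=-\xi^{\otimes3},\qquad D_j\gamma_{i+1}=\de\,\xi\otimes\xi\otimes D_j\gamma_i.
\]
Thus $D_j\gamma_\ell=-\de^{\ell-1}\xi^{\otimes(2\ell+1)}$, and $N''(\xi)\gamma=\de^{\ell-1}P_{j,t}(\xi)$. By Taylor's formula the reduced field of $(f_t+g)^\top$ on $S_j$ is
\begin{equation}\label{e6.2}
\ve\de^\ell\,P_{j,t}^\top(\xi)+O(\ve^2+|g|)
\end{equation}
in $C^3$, uniformly in $t$.

\smallskip
{\em Step 4.} Fix $\ve>0$ small and let $|g|<\ve^2$. The fields \eqref{e6.2} are odd. After division by $\ve\de^\ell$, they form a jointly $C^3$ family on the disjoint union of the spaces $S_j/\{\pm1\}$, and on each of these the family is within $\eta$ of $X_t$.

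By Theorem \ref{t4.1} and Remark \ref{r4.2}, all $n$ reduced fields are aperiodic for a set of $t$ of positive measure. For such $t$, Step 2 shows that $(f_t+g)^\top$ is aperiodic. Lemma \ref{l4.3} now gives a set of positive measure of dissipative cubic maps $f$ with $f^\top$ aperiodic. Their chain recurrent sets are described by Lemma \ref{l2.1}(1) and Theorem \ref{t4.1}(1). Lemma \ref{l5.1} completes the proof.
\end{proof}

\begin{remark}
We do not claim that aperiodicity is an open condition. A perturbation, or the addition of higher order terms, may make a rotation number rational and so create long periodic orbits on one of the tori.
\end{remark}

\subsection{An example}

Let $m\ge m_0$ be even, and let $f$ be one of the dissipative cubic maps constructed above. Consider the reaction--diffusion system
\begin{equation}\label{e6.3}
u_t=u_{xx}+\lam u+f(u),\qquad u(t,x)\in\R^m,\quad x\in\R/2\pi\Z .
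\end{equation}
The trivial solution loses stability at $\lam=0$. There a real semisimple eigenvalue of multiplicity $m$ crosses zero with nonzero speed.

\begin{theorem}
There is $\lam_1>0$ such that, for every $\lam<\lam_1$, system \eqref{e6.3} has no stationary or time-periodic solution other than $0$.
\end{theorem}

\begin{proof}
We use the homogenization argument of \cite{CHS}. Let $u$ be such a solution; it is smooth by parabolic regularity. Choose $c>0$ with $\langle f(v),v\rangle\le-c|v|^4$. At a maximum of $|u|^2$ over space and time,
\[
0\le\tfrac12(\partial_t-\partial_x^2)|u|^2\le\lam|u|^2-c|u|^4 .
\]
So $u=0$ if $\lam\le0$. If $\lam>0$, then $|u|^2\le\lam/c$ everywhere, and hence $\|f'(u)\|\le C\lam$. Since $u_x$ has mean zero, the Poincar\'e inequality gives
\[
\tfrac12\,\frac{d}{dt}\|u_x\|_{L^2}^2\le\big((1+C)\lam-1\big)\|u_x\|_{L^2}^2 .
\]
For $\lam<\lam_1:=1/(1+C)$, periodicity in time forces $u_x=0$. Then $u$ solves \eqref{e1.3}, and $u=0$ by Theorem \ref{t6.1}.
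\end{proof}

For $\lam>0$, the spatially constant solutions of \eqref{e6.3} nevertheless contain the invariant sphere $K_\lam$, whose recurrent motions all lie on irrational $2$-tori.

\end{document}
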